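\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\U}{\mathrm U}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
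\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\newcommand{\cw}[1]{\varpi_{#1}^\vee}
\newcommand{\Mb}{\overline M_{0,n}(X,d)}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title[Sphericality of spaces of rational curves]{Sphericality and complexity of spaces of rational curves on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$, with $G$ simple and $P$ any parabolic subgroup. We give a closed formula for the complexity of the action of $G$ on $\Mb$, for every degree $d$ and every number $n$ of marked points. In particular, we determine all the cases in which this space is spherical.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
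All varieties are complex. Let $X=G/P$ be a rational homogeneous space, with $G$ simple, and let $B\subset P$ be a Borel subgroup. The \emph{complexity} $c_G(Z)$ of an irreducible $G$-variety $Z$ is the codimension of a general $B$-orbit. A normal $G$-variety of complexity zero is called \emph{spherical}. Such varieties have finitely many orbits and a combinatorial birational geometry, so one would like to know which spaces of rational curves on $X$ are spherical.

The orbits of lines were described by Landsberg and Manivel \cite{LM}. For conics, sphericality was obtained by Corniani--Massarenti \cite{CM} for $\mathrm{LG}(2,4)$ and by Kwon \cite{Kw} for adjoint varieties outside types $A$ and $C$. Kwon and Perrin then settled the case of Picard rank one.

\begin{thm}[\cite{KP}]\label{thm:KP}
Let $P$ be the maximal parabolic subgroup attached to a simple root $\delta$. The Hilbert scheme of lines on $X$ is $G$-spherical. The Hilbert scheme of conics $\Hilb_2(X)$ is $G$-spherical exactly when $\delta$ is long.
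\end{thm}

For pointed curves, B\"arligea \cite{Ba} found a dense orbit of the automorphism group of $X$ in $\overline M_{0,3}(X,d)$ when $d$ is a minimal degree. Fang, Massarenti and Wu \cite{FMW} point out that $\overline M_{0,1}(\mathrm{LG}(2,4),2)$ is not spherical. In this paper we remove the restrictions on the Picard rank, the degree and the number of marked points from Theorem~\ref{thm:KP}, and we compute the complexity whenever sphericality fails.

\subsection{Statement of main theorem}
Let $\Delta$ be the set of simple roots and $\Delta_P$ the set of simple roots of the Levi subgroup of $P$. We write a nonzero effective class in $H_2(X,\mathbb Z)$ as
\[
d=\sum_{\delta\in\Delta\setminus\Delta_P}d_\delta\,\delta^\vee,\qquad d_\delta\ge0,
\]
and we also regard this sum as a cocharacter of the maximal torus. Put $\supp(d)=\{\delta\mid d_\delta>0\}$.

For a connected component $K$ of $\Delta_P$, let $R_K^+$ be its set of positive roots and $\theta_K$ its highest root. The formula $\scal{\lambda_K,\alpha}=-\scal{d,\alpha}$ defines a dominant coweight $\lambda_K$ of $K$. Its height $h_K=\scal{\lambda_K,\theta_K}$ can be read on the Dynkin diagram:
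\[
h_K=\sum_{\delta\text{ adjacent to }K}d_\delta\,\max\bigl(1,|\theta_K|^2/|\delta|^2\bigr).
\]
Two integers govern the Kontsevich space $\Mb$:
\[
\nu=n+\sum_{\delta\in\supp(d)}(2d_\delta-1),\qquad h=\max_K h_K,
\]
where $h=0$ if $P=B$.

\begin{thm}\label{thm:main}
The variety $\Mb$ is $G$-spherical if and only if either $\nu\le2$, or $\nu=3$ and $h\le2$.
\end{thm}

Table~\ref{tab:list} spells this out. For conics in Picard rank one we have $\nu=3$, and $h\le 2$ means that $\delta$ is long. Thus Theorem~\ref{thm:KP} is the part of the first and last rows in which $P$ is maximal and $n=0$.

\begin{table}[ht]
\begin{tabular}{c|c|c}
$d$ & $n$ & spherical\\ \hline
$\delta^\vee$ & $0,1$ & always\\
$\delta_1^\vee+\delta_2^\vee$ & $0$ & always\\
$\delta^\vee$ & $2$ & unless $X=G_2/P_1$\\
$\delta_1^\vee+\delta_2^\vee$ & $1$ & if and only if $h\le2$\\
$\delta_1^\vee+\delta_2^\vee+\delta_3^\vee$ & $0$ & if and only if $h\le2$\\
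$2\delta^\vee$ & $0$ & if and only if $h\le2$\\ \hline
\end{tabular}
\medskip
\caption{The spherical cases. The roots $\delta_i$ are distinct, and no other pair $(d,n)$ occurs.}\label{tab:list}
\end{table}

The complexity and the rank in the range $\nu\ge3$ are given by the next result. We write $b(S)$ for the dimension of a Borel subgroup of a reductive group $S$.

\begin{thm}\label{thm:complexity}
If $\nu\ge3$, then
\[
c_G(\Mb)=\nu-3+\sum_Kc_K,\qquad \rk_G(\Mb)=|\supp(d)|+\sum_Kr_K,
\]
where $K$ runs over the connected components of $\Delta_P$ and $c_K,r_K$ are as follows.
\begin{enumerate}
\item If $h_K\le2$, then $c_K=0$, and $r_K$ is the largest number of pairwise strongly orthogonal roots $\alpha\in R_K^+$ with $\scal{\lambda_K,\alpha}=2$.
\item If $h_K\ge3$, then, with $S_K$ as in Table~\ref{tab:S},
\[
c_K=\sum_{\alpha\in R_K^+}\bigl(\scal{\lambda_K,\alpha}-1\bigr)-|K|+b(S_K),\qquad r_K=|K|-\rk S_K .
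\]
Moreover $c_K\ge h_K-2$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c|c}
Type of $K$ & $\lambda_K$ & $S_K$\\ \hline
$\SL_a$ & $(\lambda_1,\dots,\lambda_a)\in\mathbb Z^a$ & $\prod_{j\in\mathbb Z}\GL_{\mu_j}$, \ $\mu_j=a-\sum_i|\lambda_i-j|$\\
$\SO_a$ ($a=5$ or $a\ge7$) & $p\cw1$ & $\SO_{a-2p}$\\
$\Sp_a$ ($a\ge4$) & $p\cw1$ & $\Sp_{a-2p}$\\
$\SO_{2r}$ ($r\ge4$) & $p\cw1+\cw r$ & $\GL_{r-2p}$\\
\multicolumn{2}{c|}{all other cases} & trivial\\ \hline
\end{tabular}
\medskip
\caption{The group $S_K$ for $h_K\ge3$, up to isomorphisms of Dynkin diagrams. A group of index $\le0$ is trivial.}\label{tab:S}
\end{table}

Complexity and rank are birational invariants. Both theorems therefore apply to any normal equivariant model of the space of curves, for instance to the normalised main component of a Hilbert scheme or of a Chow variety.

\subsection{Some consequences}
In the setting of Theorem~\ref{thm:KP} we obtain the following. Part (2) measures how far its negative cases are from being spherical.

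\begin{cor}\label{cor:rank-one}
Let $P$ be maximal, attached to $\delta$, and view $d$ as an integer.
\begin{enumerate}
\item We have $c_G(\Mb)\ge n+2d-4$. Equality holds if $\delta$ is long and $d=2$.
\item If $\delta$ is short, the complexity of $\Hilb_2(X)$ is $2$ for $\Sp_{2r}/P_i$ $(i<r)$, it is $3$ for $\SO_{2r+1}/P_r$ $(r\ge3)$ and for $F_4/P_3$, it is $4$ for $G_2/P_1$, and it is $6$ for $F_4/P_4$.
\end{enumerate}
\end{cor}

In type $A$ a component of $\Delta_P$ has at most two neighbours, so $\nu=3$ forces $h\le2$. This gives the first part of the next statement.

\begin{cor}
If $G$ is of type $A$, then $\Mb$ is spherical if and only if $\nu\le3$. For any $G$, the complexity of $\overline M_{0,n}(G/B,d)$ is $\max(0,\nu-3)$.
\end{cor}

As in \cite[\S1.3]{KP}, Brion's work \cite{Br} on $\mathbb Q$-factorial spherical varieties now applies.

\begin{cor}
In each spherical case of Table~\ref{tab:list}, $\Mb$ has finitely many $B$-orbits and is a Mori dream space.
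\end{cor}

\subsection{Outline of the proof}
We regard a rational curve as a rational map to the big cell of $X$. Up to translation, such a map is determined by its poles and principal parts. This description is due to Gravesen \cite{Gr} and Boyer--Hurtubise--Mann--Milgram \cite{BHMM}, and it is the factorisation property of Zastava spaces \cite{BFGM}. The observation on which this paper rests is that it is equivariant for the opposite Borel subgroup. It therefore replaces a general curve by a collection of lines through one point (Section~\ref{sec:poles}).

In Section~\ref{sec:local} we pass to the normal space of a closed orbit. This step follows \cite[\S6.1]{KP}, where the idea is credited to Brion. We apply it to a product of spaces of lines instead of a Hilbert scheme, and the resulting representation has a uniform description. Theorem~\ref{thm:main} follows in Section~\ref{sec:spherical}, without using Theorem~\ref{thm:KP}. The role played there by the height is analogous to its role in Panyushev's criterion for spherical nilpotent orbits \cite{Pa3}. Section~\ref{sec:complexity} computes the complexity of the representation.

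\section{Notations}

Fix a maximal torus $T\subset B$. Let $L\supset T$ be the Levi subgroup of $P$ and $R_P^+$ its set of positive roots. Let $B^-$ and $P^-$ be the opposite subgroups, $N$ the unipotent radical of $P^-$, and $o\in X$ the base point. The root subgroup and root space of a root $\alpha$ are $U_\alpha$ and $\fg_\alpha$. Simple roots are numbered as in Bourbaki, and the $\cw i$ are the fundamental coweights.

For $\delta\in\Delta\setminus\Delta_P$, the curve $\ell_\delta=\overline{U_{-\delta}.o}$ is $B$-stable and has class $\delta^\vee$. The orbit $N.o\simeq N$ is open in $X$. Its complement is the very ample divisor $D=\sum D_\delta$, whose components are $P^-$-stable and satisfy $D_\delta\cdot d=d_\delta$. We put
\[
k=\sum d_\delta,\qquad s=|\supp(d)|,\qquad m=n+k,
\]
so that $\nu=m+k-s$, and we write $d=\delta_1^\vee+\dots+\delta_k^\vee$, with repetitions allowed.

The scheme $\Mor_d$ of morphisms $\bP^1\to X$ of degree $d$ is smooth and irreducible of dimension $\dim X+c_1(d)$, where $c_1(d)=-K_X\cdot d$. The variety $\Mb$ is irreducible, projective, normal and $\mathbb Q$-factorial, and the maps with smooth source are dense in it \cite{FP,Th,KiP}.

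If an algebraic group $A$ acts on an irreducible variety $Z$, set
\[
\kappa_A(Z)=\dim Z-\dim A+\min_{z\in Z}\dim A_z .
\]
The minimum is attained on a dense open subset, so $\kappa_A(Z)$ is the codimension of a general orbit. It is unchanged by dominant generically finite equivariant maps. For a connected reductive group $H$, with Borel subgroup $B_H$ of unipotent radical $B_H^u$, we have
\[
c_H(Z)=\kappa_{B_H}(Z),\qquad \rk_H(Z)=\kappa_{B_H^u}(Z)-\kappa_{B_H}(Z).
\]
By Rosenlicht's theorem, the second number is the rank of the lattice of weights of $B_H$-semi-invariant rational functions.

\section{Poles and principal parts}\label{sec:poles}

\subsection{Rational maps to the big cell}
A morphism $f:\bP^1\to X$ with image not contained in $D$ is the same as an element of the group $N(\C(t))$. Its \emph{poles} are the points of $f^{-1}(D)$. The group $N$ acts freely on such maps by left translation, and $L\times\PGL_2$ acts by automorphisms of $N(\C(t))$.

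We say that $f$ and $g$ have \emph{the same principal part} at $x\in\bP^1$ if $fg^{-1}$ is regular at $x$. In that case $f^*D_\delta$ and $g^*D_\delta$ have the same multiplicity at $x$, because $N$ preserves $D_\delta$. We include a proof of the following known lemma (compare \cite{Gr,BHMM}).

\begin{lemma}\label{lem:ML}
Let $x_1,\dots,x_k\in\bP^1$ be distinct, and let $g_1,\dots,g_k\in N(\C(t))$. There is an $f\in N(\C(t))$, regular away from the $x_j$, with the same principal part as $g_j$ at $x_j$ for all $j$. It is unique up to left translation by $N$.
\end{lemma}

\begin{proof}
If $f$ and $f'$ are two solutions, then $f'f^{-1}$ is a morphism from $\bP^1$ to the affine variety $N$, so it is constant.

We prove existence for any unipotent group, by induction on its dimension. Choose a central subgroup $\bG_a\subset N$ and a section of the morphism of varieties $N\to N/\bG_a$. Solve the problem in $N/\bG_a$ and lift the solution by the section. This gives $f_0$, regular away from the $x_j$, with $f_0g_j^{-1}=z_ju_j$, where $u_j$ is regular at $x_j$ and $z_j\in\bG_a(\C(t))=\C(t)$. Choose $z\in\C(t)$, regular away from the $x_j$, such that $z+z_j$ is regular at $x_j$ for each $j$. Then $f=zf_0$ is a solution.
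\end{proof}

\subsection{Reduction to lines}
The curves of class $\delta^\vee$ are lines in the embedding given by $D$. Let $\cC_\delta$ be the projective variety of those passing through $o$. Since $T_X$ is globally generated, $\cC_\delta$ is smooth of dimension $c_1(\delta^\vee)-2$, with tangent space $H^0(\ell,N_{\ell/X}(-o))$ at $\ell$. It is irreducible, because $G\times^P\cC_\delta=\overline M_{0,1}(X,\delta^\vee)$ is irreducible and $P$ is connected.

Let $E_\delta\to\cC_\delta$ be the line bundle with fibre $T_o\ell$ at $\ell$. Let $F_\delta$ be the set of maps $f$ of degree $\delta^\vee$ with $f(0)=o$ and with their pole at $\infty$. A line through $o$ meets $D$ in exactly one point. Hence $f\mapsto(f(\bP^1),f'(0))$ identifies $F_\delta$, equivariantly for $L$, with the complement of the zero section in $E_\delta$. Rescaling the coordinate $t$ rescales the fibres. Set
\[
E=E_{\delta_1}\times\dots\times E_{\delta_k},\qquad\text{so that}\quad\dim E=c_1(d)-k .
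\]

\begin{prop}\label{prop:lines}
Let $A\subset L$ be a closed subgroup.
\begin{enumerate}
\item If $m\ge3$, then $\kappa_{AN}(\Mb)=m-3+\kappa_A(E)$.
\item If $m=2$, then $\kappa_{AN}(\Mb)=\kappa_{A\times\bG_m}(E)$, where $\bG_m$ acts on the fibres with weight $1$ if $k=1$ and with weights $(1,-1)$ if $k=2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cH\subset\Mor_d\times(\bP^1)^n$ be the set of $z=(f,y_1,\dots,y_n)$ such that $f^*D$ is a reduced divisor and the $k$ poles of $f$ and the $y_i$ are $m$ distinct points. It is open, and it is nonempty by Kleiman's transversality theorem. The map $\cH\to\Mb$ is dominant, and its nonempty fibres are $\PGL_2$-orbits of dimension $3$. Therefore $\kappa_{AN}(\Mb)=\kappa_{AN\times\PGL_2}(\cH)$.

Since $N$ is normal and acts freely, the stabiliser of $z$ is isomorphic to
\[
\Gamma_z=\{\gamma\in A\times\PGL_2\mid\gamma.z\in N.z\}.
\]
As $\dim\cH-\dim N=c_1(d)+n=\dim E+m$, we get
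\begin{equation}\label{eq:kappa}
\kappa_{AN}(\Mb)=m-3+\dim E-\dim A+\min_{z\in\cH}\dim\Gamma_z .
\end{equation}

Number the poles $x_1,\dots,x_k$ of $f$ so that $f(x_j)\in D_{\delta_j}$. Lemma~\ref{lem:ML}, applied to the single point $x_j$, gives a map $f_j$ with no other pole and with the principal part of $f$ at $x_j$. It has degree $\delta_j^\vee$ and is unique up to $N$. Choose $\varphi_j\in\PGL_2$ with $\varphi_j(\infty)=x_j$. The $N$-orbit of $f_j\circ\varphi_j$ contains a unique point $v_j$ of $F_{\delta_j}$. Conversely, for fixed $x_j$, $y_i$ and $\varphi_j$, Lemma~\ref{lem:ML} shows that every point $v=(v_j)$ of the dense open subset $\prod F_{\delta_j}\subset E$ comes from some $z\in\cH$.

The group $\Gamma_z$ permutes the poles. Let $\Gamma'_z$ be the subgroup of finite index which fixes each of them. By the uniqueness in Lemma~\ref{lem:ML}, $\Gamma'_z$ consists of the $\gamma$ which fix all the $x_j$ and $y_i$ and satisfy $\gamma.f_j\in N.f_j$ for all $j$.

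If $m\ge3$, such a $\gamma$ lies in $A$, so $\Gamma'_z=A_v$, and \eqref{eq:kappa} gives (1). If $m=2$, we may assume that $x_1=\infty$ and that the other point is $0$. Take $\varphi_1(t)=t$ and, if $k=2$, $\varphi_2(t)=1/t$. Then $\Gamma'_z=(A\times\bG_m)_v$ for the stated action, and \eqref{eq:kappa} gives (2).
\end{proof}

\section{Local structure}\label{sec:local}

\subsection{The normal space of a closed orbit}
The spherical case of the next lemma is in \cite[\S6.1]{KP}, and the proof is essentially the same.

\begin{lemma}\label{lem:slice}
Let a connected reductive group $H$ act on a smooth irreducible variety $Z$. Let $z\in Z$ have parabolic stabiliser $Q$, let $Q^-$ be an opposite parabolic subgroup with unipotent radical $R_u(Q^-)$, and put $\cN=T_zZ/T_z(H.z)$. Then $\kappa_{AR_u(Q^-)}(Z)=\kappa_A(\cN)$ for every closed subgroup $A\subset Q\cap Q^-$.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 1.4]{BLV}, there is a locally closed affine $(Q\cap Q^-)$-stable subvariety $Y\ni z$ such that $R_u(Q^-)\times Y\to Z$ is an open immersion. Then $Y$ is smooth and irreducible, $T_zY\simeq\cN$, and $\kappa_{AR_u(Q^-)}(Z)=\kappa_A(Y)$. An equivariant splitting of $\mathfrak m_z\to\mathfrak m_z/\mathfrak m_z^2$ in $\C[Y]$ defines an equivariant morphism $Y\to T_zY$. It is \'etale at $z$, hence dominant and generically finite.
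\end{proof}

Let $L_d$ be the centraliser of the cocharacter $d$ in $L$, and put $B_d=B^-\cap L_d$. The simple roots of $L_d$ are the elements of $\Delta_P$ orthogonal to $\supp(d)$. In particular each $\delta_j$ is a character of $L_d$. We write $\C_\chi$ for the one-dimensional module of character $\chi$.

\begin{prop}\label{prop:normal}
There is an $L_d$-module $W$ whose weights, with multiplicities, are obtained from the list
\begin{equation}\label{eq:weights}
-\alpha-i\delta_j\qquad\bigl(1\le j\le k,\ \ \alpha\in R_P^+,\ \ 0\le i<-\scal{\delta_j^\vee,\alpha}\bigr)
\end{equation}
by deleting one copy of $-\alpha$ for each $\alpha\in R_P^+$ with $\scal{d,\alpha}<0$. If $(\widehat A,A)$ is either $(B^-,B_d)$ or the pair of their unipotent radicals, then
\[
\kappa_{\widehat A}(\Mb)=
\begin{cases}
m-3+\kappa_A\bigl(\C_{-\delta_1}\oplus\dots\oplus\C_{-\delta_k}\oplus W\bigr)&\text{if }m\ge3,\\
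\kappa_A\bigl(\C_{-\delta_1-\delta_2}\oplus W\bigr)&\text{if }(k,n)=(2,0),\\
\kappa_A(W)&\text{if }(k,n)=(1,1).
\end{cases}
\]
\end{prop}

\begin{proof}
Let $z\in E$ be the point of the zero section over $(\ell_{\delta_1},\dots,\ell_{\delta_k})$. It is fixed by $B\cap L$. For $\beta\in\Delta_P$, the reflection $s_\beta$ preserves $\ell_\delta$ if and only if $s_\beta\delta=\delta$. So the stabiliser of $z$ in $L$ is the standard parabolic subgroup with Levi subgroup $L_d$. The weights of $T_z(L.z)$ are the $-\alpha$ with $\alpha\in R_P^+$ and $\scal{d,\alpha}<0$, and
\[
T_zE/T_z(L.z)=\bigoplus_j\C_{-\delta_j}\oplus W,\qquad W:=\Bigl(\bigoplus_jT_{\ell_{\delta_j}}\cC_{\delta_j}\Bigr)\Big/T_z(L.z).
\]
Now combine Proposition~\ref{prop:lines} with Lemma~\ref{lem:slice}, taking $H=L$ if $m\ge3$ and $H=L\times\bG_m$ if $m=2$. In the latter case $\bG_m$ acts trivially on $W$. We divide by it by multiplying the first two coordinates if $k=2$, and by forgetting the first coordinate if $k=1$. This gives the three formulas.

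It remains to find the weights of $H^0(\ell,N_{\ell/X}(-o))$ for $\ell=\ell_\delta$. The line $\ell$ is homogeneous under the group generated by $T$ and $U_{\pm\delta}$. Under this group, $\fg$ is the direct sum of the Lie algebra of the group and of the modules $\fg_\sigma=\bigoplus_{\beta\in\sigma}\fg_\beta$, where $\sigma$ runs over the $\delta$-strings of roots other than $\pm\delta$. Hence $N_{\ell/X}$ is the direct sum of the homogeneous bundles with fibres $\fg_\sigma/(\fg_\sigma\cap\fp)$.

If $\fg_\sigma\subset\fp$ or $\fg_\sigma\cap\fp=0$, the summand is zero or trivial, and it has no nonzero section vanishing at $o$. The roots of a string all have the same sign. So in the remaining case $\sigma$ contains a root $-\alpha$ with $\alpha\in R_P^+$. As $\delta-\alpha$ is not a root,
\[
\sigma=\{-\alpha,-\alpha-\delta,\dots,-\alpha-e\delta\},\qquad e=-\scal{\delta^\vee,\alpha},\qquad\fg_\sigma\cap\fp=\fg_{-\alpha}.
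\]
The summand is the quotient of $\fg_\sigma\otimes\cO_\ell$ by a line bundle $\cL$ of degree $-e$. Since $\cO_\ell(-o)$ has no cohomology, its contribution is $H^1(\ell,\cL(-o))$.

The coordinate $t$ on $U_{-\delta}.o$ has weight $\delta$, and $\cL$ has a generator $u$ of weight $-\alpha$ on this affine line. The section $t^iu$ vanishes at $o$ when $i\ge1$ and is regular at infinity when $i\le-e$. So the \v Cech classes $t^{-i}u$ with $0\le i<e$ form a basis of $H^1(\ell,\cL(-o))$. Their weights are $-\alpha-i\delta$, which proves \eqref{eq:weights}.
\end{proof}

\subsection{Splitting along the components of $\Delta_P$}
For a component $K$ of $\Delta_P$, let $G_K\subset L$ be the corresponding simple subgroup and $L_K$ the centraliser of $\lambda_K$ in $G_K$. Grade the Lie algebra $\fk$ of $G_K$ by letting $\fk_i$ be the eigenspace of weight $i$ for $d$. Thus $\fg_{-\alpha}\subset\fk_i$ when $\scal{\lambda_K,\alpha}=i$. Consider the $L_K$-module
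\[
V_K=\bigoplus_{i\ge2}\fk_i^{\oplus(i-1)} .
\]
From now on we \emph{define} $c_K$ and $r_K$ as its complexity and rank.

\begin{prop}\label{prop:formula}
If $\nu\ge3$, then $\Mb$ has complexity $\nu-3+\sum c_K$ and rank $s+\sum r_K$.
\end{prop}

\begin{proof}
Put $V=\bigoplus_KV_K$. This is an $L_d$-module on which the centre $Z(L)$ acts trivially, and $L_d$ is the almost direct product of $Z(L)^\circ$ and the $L_K$. So $V$ has complexity $\sum c_K$ and rank $\sum r_K$.

Let $L'$ be the identity component of the common kernel in $L_d$ of the characters $\delta_j$. The $s$ elements of $\supp(d)$ are linearly independent on $Z(L)^\circ$. Hence $L'$ has codimension $s$ and $L_d=L'Z(L)^\circ$. Modulo the $\delta_j$, each $\alpha\in R_P^+$ contributes $-\scal{d,\alpha}$ copies of $-\alpha$ to \eqref{eq:weights}. It follows that $W\simeq V$ as $L'$-modules.

Assume that $m\ge3$. The stabiliser in $B_d$ of a general point of $\bigoplus\C_{-\delta_j}\oplus W$ is, up to finite index, the stabiliser in $B_d\cap L'$ of its component in $W$. Therefore
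\begin{align*}
\kappa_{B_d}\bigl(\textstyle\bigoplus\C_{-\delta_j}\oplus W\bigr)&=k-s+\kappa_{B_d}(V),\\
\kappa_{B_d^u}\bigl(\textstyle\bigoplus\C_{-\delta_j}\oplus W\bigr)&=k+\kappa_{B_d^u}(V).
\end{align*}
Since $\nu=m+k-s$, Proposition~\ref{prop:normal} gives the result.

If $m\le2$, the condition $\nu\ge3$ forces $n=0$, $d=2\delta^\vee$ and $\nu=3$. The same argument applied to $\C_{-2\delta}\oplus W$ gives the values $\kappa_{B_d}(V)$ and $1+\kappa_{B_d^u}(V)$, as required.
\end{proof}

\section{The spherical cases}\label{sec:spherical}

\subsection{The case $\nu\ge3$}
In this range, Theorem~\ref{thm:main} follows from Proposition~\ref{prop:formula} and the next lemma.

\begin{lemma}\label{lem:height}
If $h_K\le2$, then $c_K=0$ and $r_K$ is as in Theorem~\ref{thm:complexity}(1). If $h_K\ge3$, then $c_K\ge h_K-2>0$.
\end{lemma}

\begin{proof}
Suppose that $h_K\le2$, so that $V_K=\fk_2$. The sphericality of this module is classical, and we recall the argument. The subalgebra $\fk_{-2}\oplus\fk_0\oplus\fk_2$ is the Lie algebra of a connected reductive group $H$, and $H/L_K$ is a symmetric variety of Hermitian type. It is spherical \cite[\S26]{Ti}, and its rank is the largest number of pairwise strongly orthogonal roots in $\fk_2$ \cite[Ch.~VIII, \S7]{He}. The map $(x,y)\mapsto\exp(x)\exp(y)L_K$ is an open immersion of $\fk_{-2}\times\fk_2$ in $H/L_K$. A Borel subgroup of $L_K$ and $\exp(\fk_{-2})$ generate a Borel subgroup of $H$. So $\fk_2$ has the same complexity and rank as $H/L_K$.

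Suppose that $h_K\ge3$. Then $V_K$ contains $h_K-1$ copies of the nonzero module $\fk_{h_K}$. Choose a nonzero linear form $\phi$ on $\fk_{h_K}$ which is semi-invariant under a Borel subgroup of $L_K$. The ratios $\phi(v_i)/\phi(v_1)$, for $2\le i\le h_K-1$, are algebraically independent invariants of that Borel subgroup.
\end{proof}

\subsection{The case $\nu\le2$}
The following result completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
If $\nu\le2$, then $\Mb$ is spherical.
\end{prop}

\begin{proof}
Forgetting a marked point is dominant and equivariant, so it preserves sphericality. If $h\le2$, we add $3-\nu$ marked points and apply the previous case. Assume that $h\ge3$. We show that $T$ already has a dense orbit in the module of Proposition~\ref{prop:normal}.

If $k=1$, then $X=G_2/P_1$, and it is enough to treat $n=1$. The weights of $W$ are $-\alpha_2-\alpha_1$ and $-\alpha_2-2\alpha_1$, and they are linearly independent.

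Otherwise $k=2$, $n=0$ and $\delta_1\ne\delta_2$. Choose $K$ with $h_K\ge3$. Since $G$ has rank at least $3$, the component $K$ is adjacent to both $\delta_1$ and $\delta_2$, it contains a long root, and one of the two roots, say $\delta_2$, is short. So $\{\delta_1\}\cup K\cup\{\delta_2\}$ is a chain with a short end and a long root in its interior. It is of type $B_q$ with $q\ge3$, or of type $F_4$. Any other component of $\Delta_P$ has height at most $1$ and contributes nothing to $W$. We list the weights of $\C_{-\delta_1-\delta_2}\oplus W$, up to sign.
\begin{itemize}
\item In type $B_q$ we have $\delta_1=\eps_1-\eps_2$ and $\delta_2=\eps_q$. The weights are
\[
\eps_1-\eps_2+\eps_q,\qquad\eps_2-\eps_q,\qquad\eps_2,\ \dots,\ \eps_{q-1}.
\]
\item In type $F_4$ we have $\delta_1=\alpha_1$ and $\delta_2=\alpha_4$. The weights are
\[
\alpha_1+\alpha_4,\qquad\alpha_2+\alpha_3,\qquad\alpha_2+2\alpha_3,\qquad\alpha_2+2\alpha_3+\alpha_4 .
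\]
\end{itemize}
In both cases they are linearly independent.
\end{proof}

\section{Computation of the complexity}\label{sec:complexity}

By Proposition~\ref{prop:formula} and Lemma~\ref{lem:height}, only the formulas of Theorem~\ref{thm:complexity}(2) remain to be proved. Fix $K$ with $h_K\ge3$ and write $\lambda=\lambda_K$.

We use a theorem of Panyushev \cite{Pa1,Pa2}. Let $V$ be a module for a connected reductive group $H$, and let $S$ be the stabiliser of a general point of $V\oplus V^*$. Then $S$ is reductive and
\[
\rk_H(V)=\rk H-\rk S,\qquad 2c_H(V)+\rk_H(V)=2\dim V-\dim H+\dim S .
\]
In particular $c_H(V)=\dim V-b(H)+b(S)$. In our situation
\[
\dim V_K-b(L_K)=\sum_{\alpha\in R_K^+}\bigl(\scal{\lambda,\alpha}-1\bigr)-|K| .
\]
It is therefore enough to prove the following.

\begin{prop}\label{prop:stab}
The stabiliser $S$ in $L_K$ of a general point of $V_K\oplus V_K^*$ has the same Lie algebra as the group $S_K$ of Table~\ref{tab:S}.
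\end{prop}

This statement is unaffected by isogenies and by dualising $V_K$.

\subsection{The case of type $A$}
Replace $\SL_a$ by $\GL_a$, which adds the scalars to $S$. Normalise $\lambda$ so that its smallest entry is $0$ and its largest is $h_K$. Let $a_j$ be the number of entries equal to $j$. Then $V_K\oplus V_K^*$ is the space of representations of dimension vector $(a_j)$ of the following quiver. Its vertices are the $j$ with $a_j>0$, and there are $e_{ij}=|i-j|-1$ arrows from $i$ to $j$ for $i\ne j$. We set $e_{jj}=0$. For each vertex $j$ we have
\[
\mu_j=a_j-\sum_ie_{ij}a_i ,
\]
while $\mu_j\le0$ if $j$ is not a vertex. Put $a'_j=\min(a_j,\sum_ie_{ij}a_i)$.

If $\mu_j>0$, every neighbour $i$ of $j$ has $a_i<a_j$, so $\mu_i<0$. At such a vertex $j$, in a general representation, the images of the incoming arrows span a subspace of dimension $a'_j$. The common kernel of the outgoing arrows is a complement to it, of dimension $\mu_j$. A general representation is therefore the direct sum of a general representation of dimension vector $(a'_j)$ and of $\mu_j$ copies of the one-dimensional simple representation at $j$, for each $j$ with $\mu_j>0$.

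We claim that the first summand is simple. We use the theorem of Le Bruyn and Procesi \cite[Theorem 4]{LP}. For a strongly connected quiver which is neither a point nor an oriented cycle, it says that a general representation of an everywhere positive dimension vector $(a'_j)$ is simple provided that
\[
a'_j\le\sum_ie_{ij}a'_i\quad\text{and}\quad a'_j\le\sum_ie_{ji}a'_i\qquad\text{for all }j .
\]
Since $h_K\ge3$, every vertex is joined to $0$ or to $h_K$, and these two vertices are joined by at least two arrows in each direction. So the quiver is of the required kind and all the $a'_j$ are positive. The two inequalities coincide here. If no neighbour $i$ of $j$ has $\mu_i>0$, they hold by the definition of $a'_j$. If some neighbour $i$ has $\mu_i>0$, then $a'_i\ge a_j\ge a'_j$, and they hold again.

The automorphism group of a general representation is thus $\bG_m\times\prod_{\mu_j>0}\GL_{\mu_j}$. This is the first row of Table~\ref{tab:S}.

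\subsection{Remaining cases}
Assume that $K$ is not of type $A$. Each root $\delta$ adjacent to $K$ is then joined to it by a simple edge, and it contributes $d_\delta$ times a fundamental coweight to $\lambda$. By the classification of Dynkin diagrams, the possibilities up to isomorphism are:
\begin{enumerate}
\item[(a)] $B_r$, $C_r$ or $D_r$, with $\lambda=p\cw1$;
\item[(b)] $D_r$ $(r\ge5)$, with $\lambda=p\cw1+q\cw r$ and $q\ge1$;
\item[(c)] $D_4$, with $\lambda=p\cw1+q\cw4+u\cw3$, where $p\ge q\ge u$ and $q\ge1$;
\item[(d)] $B_2$, with $\lambda=p\cw1+q\cw2$ and $p,q\ge1$, or $B_3$ or $C_3$, with $\lambda=p\cw3$;
\item[(e)] $E_r$ $(r=6,7)$, with $\lambda=p\cw r$.
\end{enumerate}
We use the following remark several times. Suppose that $L_K$ is a product $\bG_m\times H$ up to isogeny, and that $V_K$ has a nonzero $H$-invariant polynomial of nonzero weight for $\bG_m$. Then $S^\circ\subset H$.

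In case (a), $L_K$ is $\bG_m\times\SO_{a-2}$ or $\bG_m\times\Sp_{a-2}$. The module $V_K$ is the sum of $p-1$ copies of the standard representation and, in the symplectic case, of $2p-1$ copies of a nontrivial character. The quadratic form, respectively this character, eliminates $\bG_m$. The stabiliser of $2p-2$ general vectors is $\SO_{a-2p}$, respectively $\Sp_{a-2p}$.

Next let $K=D_r$ with $r\ge4$ and $\lambda=p\cw1+\cw r$, so that $p\ge2$. Then $L_K=\bG_m\times\GL_{r-1}$. The module $V_K$ is the sum of $p$ copies of the module with weights $\eps_1+\eps_j$ and $p-1$ copies of the module with weights $\eps_1-\eps_j$, where $2\le j\le r$. The pairing between them eliminates $\bG_m$. The stabiliser of $2p-1$ general vectors and $2p-1$ general covectors is $\GL_{r-2p}$.

It remains to see that $S$ is finite in all the other cases. If $\lambda'$ and $\lambda-\lambda'$ are dominant, then the group attached to $\lambda$ is contained in the one attached to $\lambda'$. Moreover the module attached to $\lambda'$ is a direct summand of $V_K$. So finiteness for $\lambda'$ implies finiteness for $\lambda$. In particular, case (c) with $u=0$ follows from the previous paragraph, and only the cases below are left.

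We may compute with a maximal compact subgroup of $L_K$ acting on $V_K$, since $V_K\oplus V_K^*$ is the complexification of this real representation. Recall that a general alternating form on $\C^r$ has stabiliser $\SU(2)^{\lfloor r/2\rfloor}$ in $\U(r)$, times $\U(1)$ if $r$ is odd. We call \emph{blocks} the orthogonal planes, and the line if $r$ is odd, on which these factors act.

\begin{itemize}
\item $D_4$, $\lambda=\cw1+\cw3+\cw4$. The module $\fk_3$ has dimension $2$ and occurs twice, so $S$ acts trivially on it. Hence $S$ lies in the maximal torus. The weights of $V_K$ span the root space, so $S$ is finite.

\item $D_r$ with $r\ge5$, $\lambda=\cw1+2\cw r$. An element $(z,g)\in\U(1)\times\U(r-1)$ acts on $\Lambda^2\C^{r-1}$ through $g$, and on two copies of $\C^{r-1}$ through $zg$. If it fixes a general point, then $zg=1$ on every block of the alternating form. Taking the determinant on a plane gives $z^2=1$.

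\item $D_r$ with $r\ge5$, $\lambda=3\cw r$. Here $\U(r)$ acts on two alternating forms, and the first has at least three blocks. The second form pairs a given plane with two other blocks. This yields two Hermitian forms on the plane with eigenlines in general position, and only $\pm1\in\SU(2)$ preserves both. The factor $\U(1)$, if present, is then reduced to a finite group as well.

\item $B_2$, $\lambda=\cw1+\cw2$. The group $L_K$ is a torus, and the weights $\alpha_1+\alpha_2$ and $\alpha_1+2\alpha_2$ occur up to sign.

\item $B_3$, $\lambda=2\cw3$. The $\GL_3$-module $V_K$ contains three copies of $\Lambda^2\C^3$, and three general elements form a basis.

\item $C_3$, $\lambda=3\cw3$. The module contains $\Sym^2\C^3$, and a general quadratic form has finite stabiliser in $\U(3)$.

\item $E_6$, $\lambda=3\cw6$. Here $\bG_m\times\Spin_{10}$ acts on two half-spinors. Each has a square in $\C^{10}$, and the scalar product of the two squares eliminates $\bG_m$. A general half-spinor has stabiliser $\SU(4)$ in the compact group $\Spin(10)$, and
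\[
\C^{16}=\C\oplus\C\oplus\C^4\oplus(\C^4)^*\oplus\Lambda^2\C^4
\]
under this subgroup. The components of the second spinor in $\C^4$ and $(\C^4)^*$ reduce $\SU(4)$ to $\SU(2)$. Its component in $\Lambda^2\C^4$ reduces $\SU(2)$ to the identity.

\item $E_7$, $\lambda=3\cw7$. Here $\bG_m\times E_6$ acts on two copies of $\C^{27}$, and the cubic invariant eliminates $\bG_m$. A general vector has stabiliser $\Spin(8)$ in the compact form of $E_6$. The second vector provides two general vectors in each of the three real $8$-dimensional representations of $\Spin(8)$. Two of these, taken in different representations, reduce $\Spin(8)$ to $G_2$. The others give four general vectors of $\mathbb R^7$, which have trivial stabiliser in $G_2$.
\end{itemize}
This proves Proposition~\ref{prop:stab}, and with it Theorem~\ref{thm:complexity}.\qed

\subsection{The case of Picard rank one}

\begin{proof}[Proof of Corollary~\ref{cor:rank-one}]
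We have $\nu-3=n+2d-4$. If $\delta$ is long and $d=2$, then $\nu\ge3$ and $h\le2$. This proves (1).

For (2), recall that $\Hilb_2(X)$ is irreducible \cite[\S6.2]{KP}, hence birational to $\overline M_{0,0}(X,2)$. Here $\nu=3$, and only the component $K$ containing the long simple roots has $h_K\ge3$. The formula of Theorem~\ref{thm:complexity}(2) gives the following values.
\begin{itemize}
\item For $\Sp_{2r}/P_i$, the pair $(K,\lambda_K)$ is $(C_{r-i},2\cw1)$, or $(A_1,(4,0))$ if $i=r-1$. In both cases $c_K=2$.
\item For $\SO_{2r+1}/P_r$ with $r\ge3$, and for $F_4/P_3$, it is $(A_{a-1},(4,0,\dots,0))$ with $a=r$, respectively $a=3$. Then $S_K=\GL_{a-4}$ and $c_K=3$.
\item For $G_2/P_1$ it is $(A_1,(6,0))$, and $c_K=5-1=4$.
\item For $F_4/P_4$ it is $(B_3,2\cw3)$, and $c_K=9-3=6$.\qedhere
\end{itemize}
\end{proof}

\end{document}
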